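\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\hocolim}{hocolim}

\title{The integral homology of $\PSL_4(\ZZ)$ in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We complete the calculation of the integral homology of $\PSL_4(\ZZ)$, which was known in degrees $\le 5$. The torsion turns out to have exponent $60$. The argument for degrees $\ge 6$ rests on the centralizers of elements of prime order and needs no computer.
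\end{abstract}

\maketitle

\section{Introduction}
This paper gives the integral homology of $G=\PSL_4(\ZZ)$ in every degree. Let $\ZZ_m$ be the cyclic group of order $m$, and define integers $a_n$ by
$$\sum_{n\ge1} a_nt^n=\frac{-t+4t^2+5t^3-2t^4-2t^5+t^7+t^8-2t^9}{(1-t^2)^2(1-t^3)^2},$$
so that $a_4,a_5,a_6,\ldots=4,13,14,17,33,34,44,63,71,\ldots$.

\begin{theorem}\label{ONE}~
\begin{enumerate}
\item[(i)] For all $k\ge1$,
$$H_n(G,\ZZ)=\left\{\begin{array}{ll}
(\ZZ_2)^{a_n}\oplus\ZZ_5, & n=4k\\
(\ZZ_2)^{a_n}, & n=4k+1\\
(\ZZ_2)^{a_n-1}\oplus\ZZ_4\oplus(\ZZ_3)^{2k+1}, & n=4k+2\\
(\ZZ_2)^{a_n-2k-2}\oplus(\ZZ_4)^{2k+2}\oplus(\ZZ_3)^{2k+2}\oplus\ZZ_5, & n=4k+3.
\end{array}\right.$$
\item[(ii)] The torsion subgroup of $H_\ast(G,\ZZ)$ has exponent $60$.
\end{enumerate}
\end{theorem}

The degrees $n\le5$ are due to Dutour Sikiri\'c, Ellis and Sch\"urmann \cite{DES}. Their machine calculation gives the cases $n=4,5$ of (i), together with
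$$H_1=0,\qquad H_2=(\ZZ_2)^3,\qquad H_3=\ZZ\oplus(\ZZ_4)^2\oplus(\ZZ_3)^2\oplus\ZZ_5.$$
They also showed that $H_n$ is finite for $n>3$, and they treated the primes $p\ge5$. We quote their groups for $n\le5$ and the finiteness, and we prove (i) for $n\ge6$ by calculating $H^{n+1}(G,\ZZ)\cong H_n(G,\ZZ)$. Part (ii) is then immediate.

In high degrees the closest earlier results are those of Bui, Rahm and Wendt. They computed by machine the Farrell cohomology of $G$ with coefficients in $\FF_3$ and $\FF_5$ \cite{BRW}, and recently in $\FF_2$ \cite{RBW}. Such results count the cyclic summands of the integral homology but do not give their orders. These orders, at the primes $2$ and $3$, are the new content of Theorem \ref{ONE}.

The $2$-primary part takes four steps. In Section \ref{sectwo} we build a graph $Y$ with $G$-action, having four orbits of vertices and four orbits of edges. Its vertex stabilizers are a group $W$ of order $288$, a group $B$ of order $96$ and two copies of $S_4$. (These groups also occur in the reduced complex found by computer in \cite{RBW}.) In Section \ref{secthree} we calculate the integral cohomology of the stabilizers.

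Section \ref{secfour} compares the fixed graph of each involution with the centralizer of that involution. (There we cancel pairs of cells whose stabilizers have the same cohomology. This device goes back to Soul\'e's work on $\SL_3(\ZZ)$ \cite{soule} and is the basis of the torsion subcomplex reduction used in \cite{BRW,RBW}.) Section \ref{secfive} assembles the comparisons by the method that Henn introduced for $\SL_3(\ZZ[1/2])$ \cite{henn}. On the way we obtain the following.

\begin{proposition}\label{TWO}
For $n\ge7$ and coefficients in $\FF_2$ there is an exact sequence
\begin{multline*}
0\to H^n(G)\to H^n(W)\oplus H^n(B)\oplus H^n(S_4)^2\\
\to H^n(D_8)^3\oplus H^n(C_4)\to H^n(C_2)^2\to0 .
\end{multline*}
In particular $H^n(G,\FF_2)$ has dimension $a_{n-1}+a_n$.
\end{proposition}

These dimensions agree with the Poincar\'e series of \cite{RBW}, on which our proof does not depend. The odd primes are handled in Section \ref{secsix}.

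Throughout, $D_m$ is dihedral of order $m$, and $V$ is the normal four-group of $S_4$. Centralizers and normalizers in $G$ are written $C(\cdot)$ and $N(\cdot)$, and $H^\ast_G$ is Borel equivariant cohomology.

\section{Quadratic forms and a graph with $\PSL_4(\ZZ)$-action}\label{sectwo}

An involution of $G$ is represented by an automorphism $c\ne\pm1$ of $L=\ZZ^4$ with $\det c=1$ and $c^2=\pm1$.

If $c^2=-1$ then $L\cong\ZZ[i]^2$. The matrices conjugating $c$ to $\pm c$ are the linear and antilinear automorphisms of $\ZZ[i]^2$, and all of them have determinant $1$. So there are two classes in $G$, distinguished by the orientation that the complex structure induces. We call them \emph{type I} and \emph{type I$'$}.

If $c^2=1$ then the eigenlattices $L_+$ and $L_-$ have rank $2$. The map $x\mapsto(x+cx,x-cx)$ identifies $L/(L_+\oplus L_-)$ with the graph of an isomorphism between subspaces of $L_+/2L_+$ and $L_-/2L_-$. Choose bases of $L_\pm$ in which this is the identity of a subspace $A\subseteq\FF_2^2$. We say that $c$ has \emph{type} $\dim A\in\{0,1,2\}$. The preimage of $C(c)$ in $\SL_4(\ZZ)$ is generated by the exchange of $L_+$ and $L_-$ and by the pairs
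\begin{equation}\label{cent}
(g,h)\in\GL_2(\ZZ)^2\quad\text{with}\quad\det g=\det h,\quad gA=A,\quad g|_A=h|_A .
\end{equation}
The pair $(\mathrm{diag}(1,-1),1)$ preserves $L$, commutes with $c$ and has determinant $-1$. Hence each type is a single class in $G$.

\medskip
The vertices of $Y$ are the positive definite forms on $L$, taken up to scaling, that are similar to one of four lattices. These are the root lattice $\mathsf D_4=\{x\in\ZZ^4:\sum x_i\text{ even}\}$, the lattice $\ZZ^4$, and the orthogonal sums of $\ZZ$ with a face-centred and with a body-centred cubic lattice (scaled as below). Each admits a reflection and so gives one $G$-orbit. Call the stabilizers $W$, $B$, $S$ and $S'$. The last two are rotation groups of a cube, isomorphic to $S_4$.

Identify $\RR^4$ with the quaternions. The maps $x\mapsto lxr^{-1}$ identify $\SO(4)/\pm1$ with $\SO(3)\times\SO(3)$, and then (see \cite{CS})
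$$W=\{(g,h)\in S_4\times S_4: gA_4=hA_4\},\qquad B=\{(g,h)\in S_4\times S_4: gV=hV\}.$$
Let $v\ne v'$ be involutions of $V$ and let $s$ be a transposition. The involutions of $B$ form five classes, represented by $(v,1)$, $(1,v)$, $(v,v)$, $(v,v')$ and $(s,s)$. The same holds in $W$, except that $(v,v)$ and $(v,v')$ become conjugate. The first two are left and right multiplication by $i$, so one has type I and the other type I$'$. We order the factors so that $(v,1)$ has type I. The remaining types are read off from the index of $L_+\oplus L_-$. In the table, brackets give the order of the centralizer in $W$ or $B$.
$$\begin{array}{c|c|c|c}
 &\text{matrix}&\text{in }W&\text{in }B\\ \hline
(v,v)&\mathrm{diag}(1,1,-1,-1)&\text{type 1 }(32)&\text{type 0 }(32)\\
(v,v')&e_1\leftrightarrow-e_4,\ e_2\leftrightarrow e_3&\text{type 1 }(32)&\text{type 2 }(16)\\
(s,s)&e_2\leftrightarrow e_3,\ e_4\mapsto-e_4&\text{type 2 }(8)&\text{type 1 }(8)
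\end{array}$$

If a finite group $K$ fixes two vertices, we can join them and their translates by an orbit of edges $G/K\times[0,1]$. We do this four times.

First take $L=\ZZ[i]^2$, with $i$ of type I. The maps $r_1(z_1,z_2)=(\bar z_2,\bar z_1)$ and $r_3(z_1,z_2)=(i\bar z_1,\bar z_2)$ have types $2$ and $1$, and $(r_3r_1)^2=i$. They generate a subgroup $D\cong D_8$ of $G$ which fixes the forms
\begin{equation}\label{forms}
|z_1|^2+|z_2|^2\qquad\text{and}\qquad|z_1-\tfrac{1+i}2z_2|^2+\tfrac12|z_2|^2 .
\end{equation}
These are similar to $\ZZ^4$ and $\mathsf D_4$, and we join them by an edge with stabilizer $D$. Applying a matrix of determinant $-1$ gives a second edge. Its stabilizer $D'$ has centre of type I$'$.

Next take $L=\mathsf D_4=\mathsf D_3\oplus\ZZ(e_3+e_4)$, where $\mathsf D_3$ is given by $x_4=0$, and put
$$q_\lambda(x+m(e_3+e_4))=x_1^2+x_2^2+\lambda x_3^2+m^2\qquad(x\in\mathsf D_3).$$
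On $\mathsf D_3$ the form $q_1$ is face-centred cubic with axes $e_1,e_2,e_3$, and $q_{1/2}$ is body-centred cubic with axes $e_1\pm e_2,e_3$. Their stabilizers $S$ and $S'$ share a subgroup $P\cong D_8$. It fixes $e_3+e_4$ and is generated on $\mathsf D_3$ by $\mathrm{diag}(1,-1,-1)$ and the quarter turn $\rho$ about $e_3$. One four-group of $P$ is normal in $S$ and the other is normal in $S'$. All involutions of $P$, and hence of $S$ and $S'$, have type $1$. We join $q_1$ to $q_{1/2}$ by an edge with stabilizer $P$. Finally, $R=\langle\rho\rangle\cong C_4$ also fixes the standard form on $\mathsf D_4$, and we join that form to $q_1$ by an edge with stabilizer $R$.

The graph $Y$ thus has the following cells.
\begin{itemize}
\item[] Dim. $0$: four orbits, with stabilizers $W$, $B$, $S$, $S'$.
\item[] Dim. $1$: four orbits, with stabilizers $D$ and $D'$ (both from $W$ to $B$), $R$ (from $W$ to $S$) and $P$ (from $S$ to $S'$).
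\end{itemize}
Let $c$ be an involution. An orbit of cells with stabilizer $H$ contributes to the fixed graph $Y^c$ one $C(c)$-orbit for each $H$-class of involutions of the same type as $c$. The stabilizer of that orbit is the corresponding centralizer in $H$.

\section{Cohomology of the stabilizer subgroups}\label{secthree}

In this section integral cohomology is localized at $2$. For $S_4$ and $D_8$, embedded in $\SO(3)$, let $w_2$ be the second Stiefel--Whitney class and $\pi$ the first Pontryagin class. The class $\pi$ reduces to $w_2^2$ mod $2$. On $W$ and $B$ the two projections to $\SO(3)$ give classes $w_2,\pi$ and $w_2',\pi'$. Let $P_H$ be the Poincar\'e series of $H^\ast(H,\FF_2)$, and put $f=(1-t)^{-2}$ and $g=(1+t+t^2)^{-1}$.

\begin{lemma}\label{finite}~
\begin{enumerate}
\item[(i)] $P_{D_8}=f$, $P_{S_4}=(2f+g)/3$, and
$$P_W=\frac{(f+2g)^2}{18}+\frac f{2(1-t^2)},\qquad P_B=\frac{f^2+2g^2}6+\frac f{2(1-t^2)}.$$
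\item[(ii)] For these four groups and $n>0$, the group $H^n(H,\ZZ)$ is killed by $4$, and by $2$ unless $4\mid n$. An $\FF_2$-basis of $2H^{4k}(H,\ZZ)$ is $\{2\pi^k\}$ for $D_8$ and $S_4$, and $\{2\pi^a\pi'^{\,k-a}:0\le a\le k\}$ for $W$ and $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each group has the form $H=V^m\rtimes(O\rtimes C_2)$, where $m\in\{1,2\}$ and $O$ is an abelian $3$-group inverted by $C_2$. Its Sylow $2$-subgroup is $K\wr C_2$ with $K=(C_2)^m$. The group $C_2$ acts on $M=H^\ast(V^m,\FF_2)=\FF_2[x_1,y_1,\dots,x_m,y_m]$ by exchanging $x_i$ and $y_i$.

(i) The mod $2$ Hochschild--Serre spectral sequence of $V^m\lhd K\wr C_2$ collapses \cite{nakaoka}. That of $V^m\lhd H$ embeds in it, so $P_H$ is the series of $H^\ast(C_2,M^O)$. The $O$-invariant complement of $M^O$ is free over $C_2$, since $C_2$ fixes no nontrivial character of $O$. Thus $M^O$ is the sum of a free module and a trivial module, and the series $\nu=(1-t^2)^{-m}$ of the latter counts the fixed monomials. If $\mu$ is the series of $M^O$, then $P_H=\nu/(1-t)+(\mu-\nu)/2$. Molien's formula gives $\mu=f$, $(f+2g)/3$, $(f+2g)^2/9$ and $(f^2+2g^2)/3$ in the four cases.

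(ii) For the upper bounds it suffices, by transfer, to treat $K\wr C_2$. (Integral cohomology of wreath products is studied in general by Leary \cite{leary}.) Its homology is the hyperhomology of $C_2$ with coefficients in $U\otimes U$, where $U$ is any free complex with the homology of $K$. Take for $U$ the sum of $\ZZ$ and of complexes $U_d=(\ZZ\stackrel2\to\ZZ)$ in degrees $d,d-1$, one for each summand $\ZZ_2$ of $H^d(K,\ZZ)$. In positive degrees, only the diagonal terms $U_d\otimes U_d$ can contribute elements of order greater than $2$.

The complex $U_d\otimes U_d$ has homology $\ZZ_2$ in degrees $2d-2$ and $2d-1$. So its hyperhomology groups have order at most $4$, and at most $2$ in degree $2d-2$. Its middle term is a free $\ZZ C_2$-module. Its outer terms are a trivial module and a sign module, the trivial one lying in degree $2d$ for even $d$ and in degree $2d-2$ for odd $d$. The differentials vanish mod $2$, so the mod $2$ hyperhomology is filtered by that of the three terms. The sign module has no Bockstein homology, and each of the other two terms has one class, in its own degree. A summand $\ZZ_4$ in degree $n$ requires such classes in degrees $n$ and $n+1$. Hence there is at most one, and it can occur only for even $d$ and $n=2d-1$. Now $H^{2k}(K,\ZZ)$ has rank $1$ for $m=1$ and rank $k+1$ for $m=2$. This proves the statements on exponents and bounds the dimension of $2H^{4k}(H,\ZZ)$ as claimed.

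It remains to prove independence. An integral class of degree $4k$ that is killed by $2$ reduces to $\Sq^1$ of a class of odd degree. Every $C_2$-invariant of odd degree in $M$ is a norm, so the class restricts to a norm in $M$. But modulo norms $\pi$ and $\pi'$ restrict to $(x_1y_1)^2$ and $(x_2y_2)^2$, and the fixed monomials are independent modulo norms.
\end{proof}

For $\Lambda=\FF_2$ or $\ZZ_{(2)}$, let $\cV^n$ and $\cE^n$ be the sums of the groups $H^n(H,\Lambda)$ over the four vertex stabilizers and the four edge stabilizers of $Y$. Let $\Phi^n\colon\cV^n\to\cE^n$ be the Mayer--Vietoris map, given by differences of restrictions.

Write $\tau(\cdot)$ for the number of cyclic summands of a finite abelian $2$-group. Lemma \ref{finite}(i) gives
$$(1+t)\sum a_nt^n=P_W+P_B+2P_{S_4}-3P_{D_8}-P_{C_4}+2P_{C_2}-2 .$$
By universal coefficients it follows that, for $\Lambda=\ZZ_{(2)}$ and $n\ge2$,
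\begin{equation}\label{an}
a_{n-1}=\tau(\cV^n)-\tau(\cE^n)+1+(-1)^n .
\end{equation}

Recall that $H^\ast(D_8,\FF_2)=\FF_2[x,y,w]/(xy)$. Here $x$ and $y$ are the characters whose kernels are the four-groups, and $w$ is the second Stiefel--Whitney class of the plane representation. Thus $w_2=w+x^2+y^2$. In $D$ and $D'$ we let $x$ be nonzero on the involutions of type $1$, and $y$ on those of type $2$.

\begin{lemma}\label{coker}~
\begin{enumerate}
\item[(i)] For $\Lambda=\FF_2$ and $n\ge4$, the cokernel of $\Phi^n$ is spanned by $x^n,y^n\in H^n(D)$.
\item[(ii)] For $\Lambda=\ZZ_{(2)}$ and $k\ge1$, we have $\Phi(2\cV^{4k})=2\cE^{4k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma$ denote the sign character of any vertex stabilizer. By the table in Section \ref{sectwo}, its restriction to $D$ or $D'$ is $y$ from $W$ and $x$ from $B$. The first projection to $\SO(3)$ is faithful on $D$. The second kills the centre but none of $r_1$, $r_3$, $r_3r_1$, so its image is a four-group. Hence on $D$
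$$w_2=w+x^2+y^2,\qquad w_2'=x^2+y^2,\qquad 2\pi'=0 .$$
On $D'$ the two projections change roles. The sign characters of $S$ and $S'$ restrict to the two classes $x,y$ of $P$. On $R$ all the representations in $\SO(3)$ are faithful, so $\sigma$, $w_2$, $w_2'$ and $\pi$ restrict to generators.

(i) The image of $\Phi$ contains $H^n(R)$. For even $n$, use $w_2^{n/2}$ on both $S$ and $S'$. For odd $n$, use the class $\sigma(w_2+\sigma^2)^{(n-3)/2}(w_2'+\sigma^2)$ of $W$, which vanishes on $D$ and $D'$.

For $a\ge1$, the classes $\sigma^a(w_2+\sigma^2)^b$ of $S$ and $S'$ restrict to $x^aw^b$ and $y^aw^b$ on $P$. With the powers of $w_2$, they show that the image also contains $H^n(P)$.

We may now work in $H^n(D)\oplus H^n(D')$. For $a,b\ge1$, the classes $\sigma^a(w_2+\sigma^2)^b$ of $B$ and $W$ give $(x^aw^b,0)$ and $(y^aw^b,0)$. The classes $\sigma^n$ give $(x^n,x^n)$ and $(y^n,y^n)$. Modulo all of these, $w_2^b$ gives $(w^b,0)$. Using $w_2'$ gives the corresponding elements of $H^n(D')$, and only $(x^n,0)$ and $(y^n,0)$ remain.

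(ii) The group $2\cE^{4k}$ has one generator for each edge. The classes $2\pi^k$ and $2\pi'^{\,k}$ of $B$ map to those of $D$ and $D'$. The class $2\pi^k$ of $S'$ maps to that of $P$, and the class $2\pi^k$ of $S$ maps to the sum of those of $P$ and $R$.
\end{proof}

\section{Centralizers of involutions}\label{secfour}

In this section coefficients are in $\FF_2$. Here and in Section \ref{secfive}, a \emph{$C$-complex} is a $C$-CW-complex with finite stabilizers and finitely many orbits of cells. We often use the following fact: if a finite group has a normal subgroup of order prime to $p$ with complement $H$, then restriction to $H$ is an isomorphism in $p$-local cohomology.

\begin{proposition}\label{local}
Let $c\in G$ be an involution and let $C=C(c)$.
\begin{enumerate}
\item[(i)] If $c$ has type $0$, I or I$\,'$, then $H^\ast(C)\to H^\ast_C(Y^c)$ is an isomorphism.
\item[(ii)] If $c$ has type $1$ or $2$, there are a $C$-complex $Z_1$ of dimension $1$ and a $C$-map $Y^c\to Z_1$ inducing an isomorphism on $H_C^\ast$. A contractible $C$-complex $Z_2$ is obtained from $Z_1$ by attaching one orbit of $2$-cells with stabilizer $\langle c\rangle$. If $K$ is the stabilizer of an edge of $Y^c$ coming from $D$, then the composite
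$$H^n(K)\to H^{n+1}_C(Y^c)\cong H^{n+1}_C(Z_1)\to H^{n+2}_C(Z_2,Z_1)=H^n(\langle c\rangle)$$
of the connecting maps is restriction.
\end{enumerate}
\end{proposition}

The proof occupies the rest of the section. Let $T$ be the tree of $\GL_2(\ZZ)=D_8\ast_{C_2\times C_2}D_{12}$. Its vertices are the \emph{bases} $\{\pm u,\pm v\}$ and the \emph{superbases} $\{\pm u,\pm v,\pm(u+v)\}$ of $\ZZ^2$, and its edges are the inclusions. The \emph{colour} of a basis is $u+v$ mod $2$. The three bases in a superbase have three different colours.

\medskip
\noindent\emph{Type $0$.} The retraction $D_{12}\to C_2\times C_2$ extends to a retraction $\GL_2(\ZZ)\to D_8$. Its kernel $F=C_3\ast C_3$ is mod $2$ acyclic. By \eqref{cent} we have $C=(F\times F)\rtimes C_B(c)$, and $Y^c=C/C_B(c)$. The claim follows.

\medskip
\noindent\emph{Types I and I$\,'$.} By symmetry we need only treat $c=i$. Let $\mathcal O$ be $\ZZ[i]$ or $\ZZ[\omega]$, where $\omega^2+\omega+1=0$, and let $m=4$ or $6$ be its number of units. Identify the point $(z,t)$ of hyperbolic upper half-space with the form $|z_1-zz_2|^2+t^2|z_2|^2$. It is classical (see \cite{JW}) that $\PGL_2(\mathcal O)$, extended by complex conjugation, is the reflection group of the tetrahedron
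$$|z|^2+t^2\ge1,\qquad \operatorname{Re}z\le\tfrac12,\qquad \arg z\le\pi/m,\qquad\arg z\ge0 .$$
The reflections $r_1,\dots,r_4$ in these four walls have a linear Coxeter diagram, labelled $3,4,4$ for $\ZZ[i]$ and $3,3,6$ for $\ZZ[\omega]$. Vertical projection retracts the tetrahedron onto its bottom face and respects the walls. So the translates of this triangle form a contractible complex $\Delta$, with stabilizers as follows.
\begin{itemize}
\item[] Dim. $0$: $\langle r_1,r_2,r_3\rangle$, $\langle r_1,r_3,r_4\rangle$, $\langle r_1,r_2,r_4\rangle$.
\item[] Dim. $1$: $\langle r_1,r_2\rangle$, $\langle r_1,r_3\rangle$, $\langle r_1,r_4\rangle$.
\item[] Dim. $2$: $\langle r_1\rangle$.
\end{itemize}

For $\mathcal O=\ZZ[i]$ the reflection group is $C/\langle c\rangle$. The edge with stabilizer $\langle r_1,r_3\rangle$ joins the two forms \eqref{forms}, and its orbit is a copy of $Y^c$. The other four cells fall into two pairs, with stabilizers $\langle r_1,r_2,r_4\rangle\supset\langle r_1,r_4\rangle$ and $\langle r_1,r_2\rangle\supset\langle r_1\rangle$. In each pair the smaller group is a complement to a normal $C_3$, and the same is true of the preimages in $C$. Hence $H^\ast_C(\Delta,Y^c)=0$, which completes the proof of (i).

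\medskip
For types $1$ and $2$, let $Y_0$ be $Y^c$ without the two orbits of open edges that come from $D$ and $D'$. The group $C$ will act on the square of a bipartite tree. A vertex of this product is \emph{mixed} if its two coordinates are of different kinds. The \emph{diagonal} of a square joins its two unmixed vertices. We cut all squares along their diagonals and list the orders of the stabilizers in $C$ in brackets. In both cases we find $Z_0\subset Z_1\subset Z_2$, and an orbit of vertices called \emph{special}, with these properties.
\begin{itemize}
\item[(a)] There is a $C$-map $Y_0\to Z_0$ inducing an isomorphism on $H^\ast_C$. It sends exactly one of the two orbits coming from $W$ and $B$ to the special orbit.
\item[(b)] $Z_1$ contains all diagonals, and $Z_1\setminus Z_0$ consists of the open diagonals with a special end. These form two orbits, with stabilizers of order $4$.
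\item[(c)] The boundary of a $2$-cell of $Z_2$ contains exactly one edge from each of these two orbits.
\end{itemize}

\medskip
\noindent\emph{Type $1$.} Let $A=\{0,\gamma\}$. Contract the edges of $T$ that end in a basis of colour $\gamma$. This gives a tree $T'$ whose vertices are the bases. Those of colour $\gamma$ (the first kind) have valence $4$, and the others (the second kind) have valence $2$. The stabilizer of $\gamma$ in $\PGL_2(\ZZ)$ acts simply transitively on the edges of $T'$, and every vertex is fixed by one of its elements of determinant $-1$. Fix an edge $e$, and give the square $ge\times he$ of $T'\times T'$ the sign $\det g\det h$. By \eqref{cent}, $C$ is transitive on the squares of each sign, and the orbits of cells are as follows.
\begin{itemize}
\item[] Dim. $0$: both coordinates of the first kind $(32)$; both of the second kind $(8)$; mixed $(8)$.
\item[] Dim. $1$: two orbits of diagonals $(4)$; sides whose constant coordinate is of the first kind $(4)$; sides whose constant coordinate is of the second kind $(2)$.
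\item[] Dim. $2$: two orbits of triangles $(2)$.
\end{itemize}
A side of the last orbit lies in exactly two triangles, of opposite signs. Merging these into a quadrilateral gives $Z_2$, and $Z_1$ is its $1$-skeleton. Call a vertex special if both coordinates are of the second kind, and let $Z_0$ be $Z_1$ without the open diagonals. Then (b) and (c) hold.

The groups $S$, $S'$ and $P$ contribute four vertices and three edges to $Y_0/C$. Two of the vertices have stabilizer $P$ and are joined by an edge with stabilizer $P$. The other two edges are pendant, and each has the same four-group as stabilizer as its free end. So this part collapses equivariantly to one orbit $C/P$.

Now take $c=\rho^2$ on $\mathsf D_4$, so that $\gamma$ is represented by $2e_3\in L_+$ and $2e_1\in L_-$. The groups $C_W(c)$ and $P$ fix, respectively, the vertices
$$(\{e_3\pm e_4\},\{e_1\pm e_2\})\qquad\text{and}\qquad(\{e_3+e_4,2e_3\},\{e_1\pm e_2\}).$$
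The first has both coordinates of the first kind, the second is mixed, and they are joined by a side fixed by $R$. For $c=(s,s)$ on $\ZZ^4$, the group $C_B(c)$ fixes the pair of orthogonal bases $(\{e_1,e_2+e_3\},\{e_4,e_2-e_3\})$. This vertex is special, since here $\gamma$ is represented by $e_2\pm e_3$. By their orders, all four groups are full stabilizers. So the collapsed $Y_0$ is isomorphic to $Z_0$, and (a) holds.

\medskip
\noindent\emph{Type $2$.} Let $\Gamma$ be the kernel of $\PGL_2(\ZZ)\to\GL_2(\FF_2)$. It acts simply transitively on superbases. The stabilizer in $\Gamma$ of a basis has order $2$; its generator has determinant $-1$ and exchanges the two adjacent superbases. By \eqref{cent},
$$C/\langle c\rangle=\{(g,h)\in\Gamma^2:\det g=\det h\}\rtimes(S_3\times C_2),$$
where $S_3$ permutes the colours and $C_2$ exchanges the factors. Fix a superbase $b$. For $g,h\in\Gamma$, give the vertex $(gb,hb)$ of $T\times T$ and the nine diagonals ending there the sign $\det g\det h$. Signs are preserved by $C$, and the orbits are as follows.
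\begin{itemize}
\item[] Vertices: two orbits of pairs of superbases $(24)$; pairs of bases of equal colours $(16)$; pairs of bases of different colours $(8)$; mixed $(4)$.
\item[] Diagonals: for each sign, one orbit ending in equal colours $(8)$ and one ending in different colours $(4)$.
\end{itemize}
Let $Z_1$ be the union of the diagonals. Call the pairs of bases of different colours special, and define $Z_0$ by (b).

The star of a mixed vertex is the cone on a subgraph of $Z_1$. This subgraph consists of three arcs, one for each colour, joining two pairs of superbases of opposite signs. Modulo $c$, the stabilizer of the mixed vertex has order $2$. It fixes the arc through the pair of equal colours and exchanges the other two. Replace the cone by two discs, each bounded by the fixed arc and one other arc. This does not change the homotopy type, so doing it at all mixed vertices gives a contractible complex $Z_2$ which satisfies (c).

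The group $C_B(c)$ has order $16$ and fixes some vertex. It is therefore the stabilizer of a pair of equal colours. For $c=(s,s)$ on $\mathsf D_4$, the group $C_W(c)$ fixes the pair of orthogonal bases $(\{2e_1,e_2+e_3\},\{2e_4,e_2-e_3\})$. The vector $e_1+e_2$ glues the colour $2e_1+e_2+e_3$ of the first basis to $e_2-e_3$, which is not the colour of the second. So this vertex is special, and $C_W(c)$ is its full stabilizer. This defines $Y_0\to Z_0$. The remaining cells of $Z_0/C$ are two pendant edges and their free ends, and each edge group is a complement to a normal $C_3$ in the group of the free end. Thus (a) holds.

\medskip
\noindent\emph{End of the proof.} An edge of $Y^c$ coming from $D$ has stabilizer $K=\langle c,j\rangle$ of order $4$, where $j$ is the only element of type I or I$'$ in $K$. As a matrix, $j$ anticommutes with $c$, so it exchanges the two trees. Its fixed set is the graph of an isomorphism between them, which is a tree made of diagonals. Send the edge to the path in this tree between the images of its ends. Do the same for an edge coming from $D'$, with stabilizer $K'$. This extends the map in (a) to a $C$-map $Y^c\to Z_1$.

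Each of the two paths has exactly one special end. So it contains an odd number of diagonals of $Z_1\setminus Z_0$, and by (b) their stabilizers equal $K$ and $K'$ respectively. The groups $K$ and $K'$ are not conjugate, because one contains an element of type I and the other does not. Hence the first path uses only one of the two orbits in (b), and the second uses only the other. Any element of $C$ that normalizes $K$ fixes $c$ and $j$, and so centralizes $K$; the same goes for $K'$. It follows that
$$H^{n+1}_C(Z_1,Z_0)\to H^{n+1}_C(Y^c,Y_0)$$
is the identity of $H^n(K)\oplus H^n(K')$. By (a) and the five lemma, $Y^c\to Z_1$ induces an isomorphism on $H^\ast_C$. The last assertion of (ii) follows from (c). This proves Proposition \ref{local}.

\section{The centralizer spectral sequence}\label{secfive}

Let $X$ be the barycentric subdivision of the well-rounded retract \cite{ash}. It is a $6$-dimensional $G$-complex and an equivariant deformation retract of the symmetric space. In particular $X^H$ is contractible for each finite $H\le G$. For any $G$-complex $Z$, let $Z_s$ be the set of points with stabilizer of even order. The cells outside $X_s$ have stabilizers of odd order, so
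\begin{equation}\label{sing}
H^n(G,\Lambda)\cong H^n_G(X_s,\Lambda)\qquad(n\ge7,\ \Lambda=\FF_2\text{ or }\ZZ_{(2)}).
\end{equation}
Since $Y=Y_s$, there is a $G$-map $Y\to X_s$. We regard it as an inclusion by passing to the mapping cylinder. Two known results are needed.

\begin{lemma}\label{known}\cite{henn,henn2,lannes}
Let $\Gamma$ be a discrete group, and take coefficients in $\FF_2$.
\begin{enumerate}
\item[(i)] For a $\Gamma$-complex $Z$, the natural map
$$\hocolim_E\,E\Gamma\times_{C_\Gamma(E)}Z^E\to E\Gamma\times_\Gamma Z_s$$
is a cohomology isomorphism. Here $E$ runs over the category of nontrivial elementary abelian $2$-subgroups of $\Gamma$, with the homomorphisms induced by conjugation.
\item[(ii)] If a map $Z\to Z'$ of $\Gamma$-complexes induces an isomorphism on $H^\ast_\Gamma$, then $Z^E\to Z'^E$ induces an isomorphism on $H^\ast_{C_\Gamma(E)}$ for every such $E$.
\end{enumerate}
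\end{lemma}

Part (i) is Henn's extension \cite{henn} of a theorem of Jackowski and McClure \cite{JM}, which is the case of a single orbit. Part (ii) holds because Lannes' functor $T_E$ takes $H^\ast_\Gamma(Z)$ naturally to $\prod_\varphi H^\ast_{C_\Gamma(\varphi E)}(Z^{\varphi E})$, the product over conjugacy classes of homomorphisms $\varphi\colon E\to\Gamma$. For a single orbit this is Lannes' theorem on finite groups, and it extends over the cells by exactness of $T_E$; see \cite{lannes,henn2}.

Put $F(E)=H^\ast_{C(E)}(X^E,Y^E;\FF_2)$. Since $X^E$ is contractible, this is the relative cohomology of the map from $EG\times_{C(E)}Y^E$ to $BC(E)$. Lemma \ref{known}(i), applied to $X$ and $Y$, gives a spectral sequence
$$\textstyle\lim^s_E F^t(E)\Rightarrow H^{s+t}_G(X_s,Y;\FF_2).$$

We claim that $F(E)=0$ when $E$ has rank at least $2$. Choose an involution $c\in E$. If $c$ has type $0$, I or I$'$, apply Lemma \ref{known}(ii) to the $C(c)$-map $Y^c\to X^c$. Otherwise apply it to $Y^c\to Z_1$, and note that $Z_1^E=Z_2^E$ is mod $2$ acyclic by Smith theory. This proves the claim.

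In a skeleton of the category, the only morphism into an object of rank one is its identity. So the higher limits vanish, and $\lim^0F$ is the sum of the $F(\langle c\rangle)$ over the five types. Proposition \ref{local} now gives
\begin{equation}\label{rel}
H^{n+2}_G(X_s,Y;\FF_2)\cong H^n(\langle r_3\rangle,\FF_2)\oplus H^n(\langle r_1\rangle,\FF_2),
\end{equation}
compatibly with $\Sq^1$. Consequently, for $n\ge1$, the group $H^{n+2}_G(X_s,Y;\ZZ_{(2)})$ is $(\ZZ_2)^2$ for even $n$ and $0$ for odd $n$.

Let $Q^n$ be the cokernel of $\Phi^n$. The Mayer--Vietoris sequence of $Y$ reads
$$0\to Q^{n-1}\to H^n_G(Y,\Lambda)\to\ker\Phi^n\to0 .$$
Let $\delta\colon Q^n\to H^{n+2}_G(X_s,Y;\Lambda)$ be the restriction of the connecting map of the pair. For $\Lambda=\FF_2$ and $n\ge1$, Proposition \ref{local}(ii) shows that $\delta$ sends $x^n,y^n\in H^n(D)$ to a basis of \eqref{rel}. For $\Lambda=\ZZ_{(2)}$ and $n\ge2$, it follows that $\delta$ sends the integral Bocksteins $\beta(x^{n-1})$ and $\beta(y^{n-1})$ to generators of the target. So $\delta$ is onto in both cases, and the sequence of the pair yields
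\begin{equation}\label{ext}
0\to\ker(\delta|_{Q^{n-1}})\to H^n_G(X_s,\Lambda)\to\ker\Phi^n\to0\qquad(n\ge6).
\end{equation}

For $\Lambda=\FF_2$ and $n\ge4$, the map $\delta$ is bijective on $Q^n$ by Lemma \ref{coker}(i). Hence $H^n_G(X_s,\FF_2)\cong\ker\Phi^n$ for $n\ge6$, and by \eqref{an}
\begin{equation}\label{betti}
\dim H^n_G(X_s,\FF_2)=\dim\cV^n-\dim\cE^n+2=a_{n-1}+a_n\qquad(n\ge6).
\end{equation}
Together with \eqref{sing}, this proves Proposition \ref{TWO}.

\medskip
Now let $\Lambda=\ZZ_{(2)}$ and $n\ge5$. The subgroup $\cE^n[2]$ of elements killed by $2$ is the image of $\beta$. By Lemma \ref{coker}(i), its image in $Q^n$ is generated by $\beta(x^{n-1})$ and $\beta(y^{n-1})$. These two classes vanish for odd $n$. For even $n$ they generate a group of order $4$, as one sees by applying $\delta$. Lemma \ref{finite}(ii) now gives the order of $Q^n$.
\begin{itemize}
\item If $n$ is odd, then $\cE^n=\cE^n[2]$, and so $Q^n=0$.
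\item If $n\equiv0$ mod $4$, then $\cE^n=\cE^n[2]+\Phi(\cV^n)$ by Lemma \ref{coker}(ii), and so $|Q^n|=4$.
\item If $n\equiv2$ mod $4$, then $\Phi(\cV^n)\subseteq\cE^n[2]$. This subgroup has index $2$ in $\cE^n$, because $H^n(R,\ZZ)=\ZZ_4$. So $|Q^n|=8$.
\end{itemize}
The left-hand term of \eqref{ext} is therefore $\ZZ_2$ for $n\equiv3$ mod $4$, and zero otherwise. It follows that, for $n\ge6$, the group $H^n=H^n_G(X_s,\ZZ_{(2)})$ is finite and killed by $4$, and that it is killed by $2$ when $n\equiv1,2$ mod $4$.

By \eqref{ext} we have
$$\log_2|H^n|=\log_2|\cV^n|-\log_2|\cE^n|+\varepsilon,$$
where $\varepsilon=2,0,3,1$ for $n\equiv0,1,2,3$ mod $4$. The numbers of summands $\ZZ_4$ in $\cV^n$ and $\cE^n$ are $2k+4$ and $4$ for $n=4k$. They are $0$ and $1$ for $n=4k+2$, and both are $0$ for odd $n$. With \eqref{an} this gives
$$\log_2|H^n|=a_{n-1}+\left\{\begin{array}{ll}2k,&n=4k\\0,&n=4k+1,\ 4k+2\\1,&n=4k+3.\end{array}\right.$$
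In particular $\tau(H^n)=a_{n-1}$ for $n\equiv1$ mod $4$. By \eqref{betti} we have $\tau(H^n)+\tau(H^{n+1})=a_{n-1}+a_n$, so $\tau(H^n)=a_{n-1}$ for all $n\ge6$. Since $H^n$ is killed by $4$, its number of summands $\ZZ_4$ is $\log_2|H^n|-\tau(H^n)$, which is $2k$, $0$, $0$, $1$ in the four cases. By \eqref{sing}, this proves the $2$-primary part of Theorem \ref{ONE}(i).

\section{The odd primes}\label{secsix}

By Minkowski's bound, the order of a finite subgroup of $\GL_4(\ZZ)$ divides $2^7\cdot3^2\cdot5$. So only $p=3$ and $p=5$ remain. In this section coefficients are in $\ZZ_{(p)}$.

By Brown's theorem \cite[X.7]{brown}, the Farrell cohomology of $G$ at $p$ is the equivariant Farrell cohomology of the poset of nontrivial elementary abelian $p$-subgroups. This poset has dimension at most $1$. The normalizers below have virtual cohomological dimension at most $2$. So for $n\ge7$ the group $H^n(G)$ is given by a Mayer--Vietoris sequence in the ordinary cohomology of the normalizers and their intersections.

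\medskip
Let $p=5$. An element of order $5$ makes $L$ a free module of rank one over $\ZZ[\zeta_5]$. The units $\pm\zeta_5^a((1+\sqrt5)/2)^b$ have determinant $1$, and a generator of the Galois group has determinant $-1$. So there is one class of subgroups of order $5$, with normalizer $D_{10}\times\ZZ$. Hence, for $n\ge7$, the group $H^n(G)$ is $\ZZ_5$ when $n\equiv0,1$ mod $4$ and is zero otherwise. (This is not new; see \cite{BRW}. Theorem 1(ii) in the first arXiv version of \cite{DES} puts both copies of $\ZZ_5$ in homological degree $3$ mod $4$, but the spectral sequence displayed there gives the degrees found here.)

\medskip
Let $p=3$. As a module over a group of order $3$, the lattice $L$ is $\ZZ[\omega]^2$, $\ZZ[\omega]\oplus\ZZ^2$ or $\ZZ C_3\oplus\ZZ$. As for $\ZZ[i]^2$, the first module gives two classes $J,J'$ of subgroups of $G$. The other two admit reflections and give one class each, $J_0$ and $J_1$.

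A subgroup of order $9$ is generated by $(\omega,1)$ and $(1,\omega)$ acting on $\QQ(\omega)^2$. Let $L_1$ and $L_2$ be the intersections of $L$ with the two factors. Then $L/(L_1\oplus L_2)$ embeds in $(\omega-1)^{-1}L_1/L_1\cong\ZZ_3$, so it has order $1$ or $3$. This gives two classes $E_0$ and $E_1$. Their normalizers in $\GL_4(\ZZ)$ are $D_{12}\wr C_2$ and $\pm(S_3\wr C_2)$, and both contain reflections. Thus $N_i=N(E_i)$ has order $72$ for $i=0$ and $36$ for $i=1$. It acts on $E_i=\langle(\omega,\omega)\rangle\times\langle(\omega,\bar\omega)\rangle$ by inverting the factors independently, so $H^\ast(N_i)=H^\ast(S_3\times S_3)$. These two factors lie in the classes $J$ and $J'$. The other two subgroups of order $3$ lie in the class $J_i$ and are conjugate in $N_i$. So the quotient of the poset by $G$ has six edges, joining each $E_i$ to $J$, $J'$ and $J_i$. Below, a superscript $+$ denotes the subgroup of determinant $1$.

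The group $N(J_0)=(D_{12}\times\GL_2(\ZZ))^+/\pm1$ acts on $T$ with quotient an edge. The stabilizer of a superbase is $N(J_0)\cap N_0$. The stabilizers of a basis and of an edge both have the cohomology of $S_3$. So $H^\ast(N(J_0))\cong H^\ast(N(J_0)\cap N_0)$.

The group $N(J_1)$ is $(S_3\times\Gamma_1)^+$, where $\Gamma_1\le\GL_2(\ZZ)$ is the stabilizer of a nonzero vector mod $3$. The quotient $T/\Gamma_1$ is a path with vertex groups $S_3,C_2,C_2,C_2$ and edge groups $C_2,C_2,1$. So $\Gamma_1=S_3\ast C_2$, and its involutions have determinant $-1$. Therefore
$$N(J_1)=(S_3\times S_3)^+\ast_{C_3}S_3 .$$
The first factor is $N(J_1)\cap N_1$. It is a retract, as one sees by sending $C_2$ into $S_3$. Both factors invert $C_3$, so
$$H^n(N(J_1))\cong H^n(N(J_1)\cap N_1)\oplus\bigl(H^{n-1}(C_3)/H^{n-1}(S_3)\bigr).$$
The last summand is $\ZZ_3$ for $n\equiv3$ mod $4$ and zero otherwise.

The group $N(J)/J$ is the reflection group of Section \ref{secfour} for $\mathcal O=\ZZ[\omega]$. In $\Delta$ we cancel the two pairs of cells with stabilizers $\langle r_1,r_2,r_3\rangle\supset\langle r_1,r_2\rangle$ and $\langle r_1,r_3\rangle\supset\langle r_1\rangle$. This is allowed because in each pair the smaller group is a complement to a normal $2$-group of rotations, and rotations centralize $J$. One edge remains, and its stabilizer in $N(J)$ has the cohomology of $S_3$. Its ends have stabilizers of orders $72$ and $36$, each with a normal subgroup of order $9$. Every subgroup of order $9$ of $N(J)$ is conjugate to one of these two, so the stabilizers are $N_0$ and $N_1$. We obtain an exact sequence
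$$0\to H^n(N(J))\to H^n(N_0)\oplus H^n(N_1)\to H^n(S_3)\to0,$$
and the same holds for $J'$.

Substitute these three results in the Mayer--Vietoris sequence of the poset. The cokernel of its differential becomes the cokernel of the map
$$\Psi\colon H^n(S_3\times S_3)^2\to H^n(S_3)^2$$
which takes the differences of the restrictions to the two factors. Its kernel becomes $\ker\Psi$, with an extra direct summand $\ZZ_3$ when $n\equiv3$ mod $4$. The map $\Psi$ is onto for $n>0$. By the K\"unneth formula, $H^n(S_3\times S_3)$ is $(\ZZ_3)^k$ for $n=4k+3$, is $(\ZZ_3)^{k+2}$ for $n=4k+4$, and is zero in the other positive degrees. So, for $n\ge7$,
$$H^n(G,\ZZ_{(3)})=\left\{\begin{array}{ll}(\ZZ_3)^{2k+1},&n=4k+3\\(\ZZ_3)^{2k+2},&n=4k+4\\0&\text{otherwise.}\end{array}\right.$$
This completes the proof of Theorem \ref{ONE}.

\begin{thebibliography}{99}
\bibitem{ash} A. Ash, Small-dimensional classifying spaces for arithmetic subgroups of general linear groups, \emph{Duke Math. J.} 51 (1984), 459--468.
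\bibitem{brown} K. S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.
\bibitem{BRW} A. T. Bui, A. D. Rahm and M. Wendt, The Farrell--Tate and Bredon homology for $\PSL_4(\ZZ)$ via cell subdivisions, \emph{J. Pure Appl. Algebra} 223 (2019), 2872--2888.
\bibitem{CS} J. H. Conway and D. A. Smith, \emph{On quaternions and octonions}, A K Peters, 2003.
\bibitem{DES} M. Dutour Sikiri\'c, G. Ellis and A. Sch\"urmann, On the integral homology of $\PSL_4(\ZZ)$ and other arithmetic groups, \emph{J. Number Theory} 131 (2011), 2368--2375; arXiv:1101.4506.
\bibitem{henn} H.-W. Henn, Centralizers of elementary abelian $p$-subgroups, the Borel construction of the singular locus and applications to the cohomology of discrete groups, \emph{Topology} 36 (1997), 271--286.
\bibitem{henn2} H.-W. Henn, Commutative algebra of unstable $K$-modules, Lannes' $T$-functor and equivariant mod-$p$ cohomology, \emph{J. Reine Angew. Math.} 478 (1996), 189--215.
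\bibitem{JM} S. Jackowski and J. McClure, Homotopy decomposition of classifying spaces via elementary abelian subgroups, \emph{Topology} 31 (1992), 113--132.
\bibitem{JW} N. W. Johnson and A. I. Weiss, Quadratic integers and Coxeter groups, \emph{Canad. J. Math.} 51 (1999), 1307--1336.
\bibitem{lannes} J. Lannes, Sur les espaces fonctionnels dont la source est le classifiant d'un $p$-groupe ab\'elien \'el\'ementaire, \emph{Publ. Math. IH\'ES} 75 (1992), 135--244.
\bibitem{leary} I. J. Leary, On the integral cohomology of wreath products, \emph{J. Algebra} 198 (1997), 184--239.
\bibitem{nakaoka} M. Nakaoka, Homology of the infinite symmetric group, \emph{Ann. of Math.} 73 (1961), 229--257.
\bibitem{RBW} A. D. Rahm, A. T. Bui and M. Wendt, The $2$-torsion in the Farrell--Tate cohomology of $\PSL_4(\ZZ)$, and torsion subcomplex reduction via discrete Morse theory, arXiv:2507.15368.
\bibitem{soule} C. Soul\'e, The cohomology of $\SL_3(\ZZ)$, \emph{Topology} 17 (1978), 1--22.
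\end{thebibliography}

\end{document}
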